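# An exactly solvable Griffiths phase in clique percolation in random geometric graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that $k$-clique percolation in random geometric graphs has a Griffiths phase when the kernel decays with the marginal exponent $\alpha=d/(k-1)$. For triangles we determine the critical point and the cluster exponent in every dimension. Throughout the subcritical interval, the fraction of triangles in clusters of mass at least $m$ is $m^{-\tau+o(1)}$, for masses up to a power of the system size. The exponent $\tau$ varies continuously with the density and is given by an explicit equation in Gamma functions. A giant cluster appears at mean degree $c\sqrt N$, without the logarithmic correction predicted recently. With free boundaries $c$ is explicit and the transition has infinite order. For every larger clique size we prove two-sided power-law bounds below the branching threshold.

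## 1 Introduction

In clique percolation, two $k$-cliques are adjacent when they share $k-1$ vertices [1]. For Erdős–Rényi graphs the threshold is known, and subcritical clusters have logarithmic size [2]. A Griffiths phase is a different kind of subcritical behavior: rare regions produce power laws with varying exponents over a whole interval of the control parameter [3].

Tiselko, Valba and Gorsky [4] reported such a phase for clique percolation in random geometric graphs. They placed it between a local branching onset and a susceptibility peak, and fitted power laws to simulated cluster distributions. They left the large-mass cluster law as an open problem. For the kernel $r^{-\alpha}$ they also identified the marginal exponents $\alpha=d/(k-1)$, and for $k=3$ they predicted a marginal onset at mean degree $(N/\log N)^{1/2}$.

A broad distribution in a finite sample need not survive the large-system limit. For the hard cutoff on a Poisson process, with $d\ge2$ and $k\le d+1$, Hirsch and Valesin [5] proved that the cluster radius has an exponential tail at every subcritical density. The cluster mass then decays faster than any power.

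We show that the marginal power-law kernel does support a Griffiths phase, and we solve it for triangles. The rare regions are unusually short edges, which are exponentially rare in the logarithm of their length and seed exponentially large clusters. We also locate the transition and correct the predicted onset scale.

Power laws throughout a non-percolating phase, ending in an infinite-order transition, are known for ordinary percolation on growing networks [6–8]. The closest rigorous work is by Mörters and Schleicher [9], where the tail exponent is a ratio of two roots of a branching random walk equation. We use the same mechanism, with edge length in place of vertex age. The operator-norm criterion and finite-type approximation follow [10], the sprinkling strategy follows [2], and the moment bound adapts the tree-graph method [11]. The additional difficulty here is that clique paths can reuse vertices and edges, so clusters are not directly dominated by a branching process.

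Section 2 defines the critical point for all $k$. Section 3 solves the triangle problem, and Section 4 treats larger cliques. The Discussion lists what remains open, and the appendices contain the technical estimates.

## 2 General derivation of the critical point

### 2.1 Model and continuation operator

Fix $d\ge1$ and $k\ge3$. Let $\Omega=[0,1]^d$ carry either the periodic metric (the *torus*, as in [4]) or the Euclidean metric (the *cube*). The graph $G$ has $N$ independent uniform vertices in $\Omega$. A pair at distance $r$ is joined independently with probability

$$W=\min\{1,(r_0/r)^\alpha\},\qquad \alpha=\frac d{k-1}.$$

We hold $\lambda=Nr_0^d$ fixed and put $\kappa(x,y)=|x-y|^{-\alpha}$, which is bounded below by a constant $\kappa_0>0$. Then $W=\min\{1,(\lambda/N)^{1/(k-1)}\kappa\}$, and the mean degree is

$$q\sim \lambda^{1/(k-1)}N^{1-1/(k-1)}\iint\kappa. \tag{1}$$

The *mass* of a cluster is its number of $k$-cliques, and $M_{\max}$ is the largest mass. Let $n_j$ be the expected number of clusters of mass $j$. We study

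$$F_N(m)=\frac{\sum_{j\ge m}j\,n_j}{\sum_{j\ge1}j\,n_j},$$

the probability that a typical clique lies in a cluster of mass at least $m$. Constants $c,C>0$ never depend on $N$, on $m$, or on the scale $A$ introduced below.

A *face* is a set $Y=\{y_1,\dots,y_{k-1}\}$ of positions. Let $D(Y)$ be its diameter, and let $Y^{i,z}$ be the face with $y_i$ replaced by $z$. Define

$$\mu(dY)=\prod_{i<j}\kappa(y_i,y_j)\,dY,\qquad Tf(Y)=\lambda\int_\Omega\prod_i\kappa(z,y_i)\sum_i f(Y^{i,z})\,dz .$$

The operator $T$ is symmetric on $L^2(\mu)$, because $\langle g,Tf\rangle$ integrates the product of $\kappa$ over a $k$-clique, with $f$ and $g$ evaluated on two different faces.

**Lemma 1.** *There is $C_0=C_0(d,k)$ such that, for $0<\theta\le\alpha/2$,*

$$TD^{-\theta}\le \frac{C_0\lambda}{\theta}D^{-\theta},\qquad \int D^{-\theta}d\mu<\infty .$$

The proof is in Appendix A. By the Schur test, $T$ is bounded. It is proportional to $\lambda$, so

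$$\lambda_c=\lambda/\|T\|\in(0,\infty) \tag{2}$$

does not depend on $\lambda$.

### 2.2 Branching limit and the local criterion

The *continuation tree* starts from a $k$-clique whose positions have density proportional to $\prod_{i<j}\kappa$. Each of its faces $Y$ receives a Poisson process of completions $z$, with intensity $\lambda\prod_i\kappa(z,y_i)\,dz$. Each completion creates one clique and $k-1$ new faces, which reproduce independently in the same way. The mean operator on faces is $T$. Let $F(m)$ be the probability that the tree has at least $m$ cliques.

**Lemma 2.**

1. *For each fixed $m$, $F_N(m)\to F(m)$.*
2. *If $\lambda<\lambda_c$, the tree has finite mean size.*
3. *If $\lambda>\lambda_c$, there are $\lambda'<\lambda$ and a bounded positive kernel $\kappa'\le\kappa$, constant on pairs of cells of a finite grid, with the following property. The tree built from $(\lambda',\kappa')$ survives from every face with probability at least some $\varrho>0$.*

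This is also proved in Appendix A.

The local criterion of [4] is $B_k=1$, where $B_k=(k-1)\mathbb E[C_Y(C_Y-1)]/\mathbb E[C_Y]$ and $C_Y$ counts the completions of a typical face. Dominated convergence gives

$$B_k\longrightarrow \|T1\|^2/\langle1,T1\rangle ,$$

which is a finite positive multiple of $\lambda$. By (1), the local onset is therefore of order $N^{1-1/(k-1)}$, with no logarithm. The logarithm in [4] comes from a shell integral that treats the vertices of a face as coincident. At the marginal exponent, a typical face has diameter of order one.

## 3 Triangles at the marginal exponent

### 3.1 Exponents and phase diagram

Let $k=3$, so that faces are pairs and $\kappa(x,y)=|x-y|^{-d/2}$. The number $N_3$ of triangles has mean of order $N^{3/2}$. For $0<s<1$, the Riesz composition formula [12, §5.10] gives

$$\int_{\mathbb R^d}\kappa(x,z)^{1+s}\kappa(y,z)\,dz=I(s)\,\kappa(x,y)^s,\qquad
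I(s)=\pi^{d/2}\frac{\Gamma(\frac{ds}4)\,\Gamma(\frac{d(1-s)}4)}{\Gamma(\frac{d(1+s)}4)\,\Gamma(\frac{d(2-s)}4)} . \tag{3}$$

The function $I$ is strictly convex, symmetric about $1/2$, and diverges at $0$ and $1$. Its minimum $H=I(1/2)$ is the constant in Herbst's sharp Hardy inequality [13], in the present normalization. For $2\lambda H<1$, define $\sigma\in(0,1/2)$ and $\tau>1$ by

$$2\lambda I(\sigma)=1,\qquad \tau=\frac{1-\sigma}{\sigma}. \tag{4}$$

**Theorem 1.** *Let $k=3$ and $d\ge1$, on the torus or the cube.*

**(a)** *We have $\lambda_c\le1/(2H)$, with equality on the cube.*

**(b)** *Let $0<\lambda<\lambda_c$ and $\varepsilon>0$. For all large $N$ and all $1\le m\le N^{\sigma/2-\varepsilon}$,*

$$c\,m^{-\tau-\varepsilon}\le F_N(m)\le C\,m^{-\tau+\varepsilon}.$$

*Moreover, $\mathbb EM_{\max}=o(N^{3/2})$.*

**(c)** *If $\lambda>\lambda_c$, then $M_{\max}\ge cN^{3/2}$ with probability tending to one.*

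**(d)** *On the cube, for all sufficiently small $\lambda-\lambda_c>0$,*

$$\limsup_{N\to\infty}\frac{\mathbb EM_{\max}}{\mathbb EN_3}\le e^{-c_d/\sqrt{\lambda-\lambda_c}},$$

*where $c_d>0$ depends only on $d$.*

The Griffiths phase is thus the whole interval $0<q/\sqrt N<\sqrt{\lambda_c}\iint\kappa$. In $d=4$, the dimension most used in [4], we have $I(s)=\pi^2/[s(1-s)]$, and so

$$\tau=\frac{1+\sqrt{1-8\pi^2\lambda}}{1-\sqrt{1-8\pi^2\lambda}} .$$

On the four-dimensional cube, $\lambda_c=1/(8\pi^2)$.

The exponent has a simple interpretation. A fraction of order $1/A$ of all edges has $\kappa\asymp A$, and such an edge seeds about $A^\sigma$ triangles. Setting $m=A^\sigma$ suggests $F_N(m)\approx m/A=m^{-\tau}$. The next two subsections prove this.

Appendix B proves part (a), the bound $T\kappa^s\le C\kappa^s$ for every $0<s<1$, and the following estimate.

**Lemma 3.** *If $\lambda<\lambda_c$ and $\sigma<s<1-\sigma$, there is $\gamma<1$ such that $T^n\kappa^s\le C\gamma^n\kappa^s$ for all $n$.*

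### 3.2 Chains and the upper bound on the cluster tail

Fix $\lambda<\lambda_c$, $\delta>0$ and a scale $1\le A\le N^{1/2-\delta}$. Call a pair *long* if $\kappa<A$, and *short* otherwise. A triangle is long if its three pairs are long.

A *chain* from a pair $e_0$ is a sequence $z_1,e_1,\dots,z_n,e_n$ of the following form. The vertex $z_i$ is outside $e_{i-1}$. Its two *links* are the pairs joining it to the ends of $e_{i-1}$, and $e_i$ is one of these links. The triangles of the chain are $e_{i-1}\cup\{z_i\}$. Its weight $w$ is the product of $W$ over the $2n$ links. The chain is long if $e_0$ and all links are long.

Consider a shortest sequence of adjacent triangles leading from a set of starting pairs to a target. Non-consecutive triangles share no edge, and only the first triangle contains a starting pair. The sequence is therefore a chain with distinct links, although its vertices may repeat. Given the positions, all its links are present with probability $w$.

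To handle repeated vertices, we condition on the positions. Divide $\Omega$ into equal cubic cells of volume of order $N^{\delta-1}$. By the Chernoff bound, every cell contains at most $1+N^{-\delta/3}$ times its mean number of vertices, except on an event whose probability is smaller than any power of $N$. This remains true when three positions are prescribed. All counts below are polynomially bounded, so the exceptional event is negligible.

A long pair has length at least $N^{(2\delta-1)/d}$, much more than the cell diameter. Moving each $z_i$ within its cell therefore changes each factor $\kappa$ of a long chain by $1+o(1)$. The sum over each $z_i$ may then be replaced by an integral. For $\sigma<s<1-\sigma$, Lemma 3 gives

$$\sum_{\substack{\text{long chains from }e\\ \text{of length }n}}w\,\kappa(e_n)^s\le(1+o(1))^n\,(T^n\kappa^s)(e)\le C\gamma^n\kappa(e)^s, \tag{5}$$

after a slight increase of $\gamma<1$.

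Let $R$ be a long pair or a long triangle. Write $\mathbb P_R$ for the law given the positions of $R$ and the presence of its edges. The *long cluster* of $R$ consists of the triangles reachable from $R$ through long triangles. Denote its mass by $M^A$.

**Lemma 4.** *Let $\sigma<s<1-\sigma$, let $p\ge1$ be an integer, and let $a>0$.*

1. *The full cluster of $R$ contains a short edge with probability at most $C\max_{e\subset R}(\kappa(e)/A)^s$.*
2. *$\mathbb E_R[(M^A)^p]\le C_pA^{ps}$.*
3. *The expected number of edges with $\kappa\ge aA$ in the long cluster is at most $C_a$.*

*Proof.* (1) Take a shortest sequence from an edge of $R$ to a triangle with a short edge. Its links are not edges of $R$. It consists of a long chain ending at a pair $xy$, followed by one more vertex $z$.

Say $|x-z|\le|y-z|$. Then $xz$ is short and $|y-z|\ge|x-y|/2$, so $W(yz)\le C\kappa(xy)/\sqrt N$. Treating the cells near $x$ separately and comparing the others with an integral gives

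$$\sum_{z:\ \kappa(xz)\ge A}W(xz)\le C\Big(N^\delta+\frac{\sqrt N}A\Big)\le C\frac{\sqrt N}{A}.$$

The last step thus has total weight at most $C\kappa(xy)/A\le C(\kappa(xy)/A)^s$. Summing (5) over $n$ proves the claim.

(2) Given $p$ triangles of the long cluster, we construct a witness for them in turn. Let $V_0$ be the vertex set of $R$.

If the $i$th triangle lies inside $V_{i-1}$, put $n_i=0$ and $V_i=V_{i-1}$. There are at most $|V_{i-1}|^3$ such triangles.

Otherwise, take a shortest sequence of long triangles to it from any pair inside $V_{i-1}$. Let $n_i$ be its length, and add its vertices to form $V_i$. By minimality, none of its links lies inside $V_{i-1}$. Indeed, if the first triangle were inside $V_{i-1}$, it could be omitted.

All links in the witness are therefore distinct, and their probabilities multiply. There are at most $|V_{i-1}|^2$ starting pairs. From each, the chains of length $n_i$ have total weight at most $C\gamma^{n_i}A^s$, by (5) and $\kappa\ge\kappa_0$. Hence

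$$\mathbb E_R[(M^A)^p]\le\sum_{n_1,\dots,n_p\ge0}\ \prod_{i=1}^pC(3+n_1+\dots+n_p)^3\gamma^{n_i}A^s\le C_pA^{ps}.$$

(3) Each such edge outside $R$ is the last pair of a long chain with distinct links outside $R$. Bound its indicator by $(\kappa/aA)^s$ and sum (5). ∎

Now let $R$ be a typical triangle. Its position density is at most a constant times the product of its three factors $\kappa$. Since $T1\le C\kappa^{t}$ for every $0<t<1$, the mean of $\kappa(e)^s$ over its edges is bounded for each $s<1$. In particular, $R$ has a short edge with probability at most $CA^{-s}$.

A cluster with no short edge equals its long cluster. Lemma 4 and Markov's inequality therefore give, for $s,s'\in(\sigma,1-\sigma)$,

$$F_N(m)\le CA^{-s}+C_pA^{ps'}m^{-p}.$$

Take $A=m^{(1-2\delta)/s'}$, which is admissible for $m\le N^{\sigma/2}$. Choose $s$ close to $1-\sigma$, $s'$ close to $\sigma$, $\delta$ small and then $p$ large. This proves the upper bound in (b). The statement on the largest cluster follows from

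$$\mathbb EM_{\max}\le m+F_N(m)\,\mathbb EN_3. \tag{6}$$

### 3.3 Rare short edges and the lower bound

**Lemma 5.** *Let $0<s<\sigma$. There are $a\in(0,1/2)$ and $c_1>0$ with the following property. Let $A$ and $N$ be large, with $A\le N^{1/2-\delta}$. If $e$ lies within distance $1/8$ of the center of $\Omega$ and $aA\le\kappa(e)\le2aA$, then $\mathbb E_eM^A\ge c_1A^s$.*

*Proof.* Restrict the integral (3) to those $z$ for which both $|x-z|$ and $|y-z|$ are within a factor $b$ of $|x-y|$. Call the resulting constant $I_b(s)$. Since $2\lambda I(s)>1$ and $I'(s)<0$, we can fix $b$ so that

$$\rho=2\lambda I_b(s)>1,\qquad I_b'(s)<0.$$

In $\mathbb R^d$, a restricted step from $xy$ chooses $z$ and one of the two links, with measure $\lambda\kappa(x,z)\kappa(y,z)\,dz$. Multiplying by $\rho^{-1}(\kappa(e_i)/\kappa(e_{i-1}))^s$ turns this into a probability measure. Under it, $\log\kappa(e_i)$ is a random walk with bounded independent steps of mean $I_b'(s)/I_b(s)<0$.

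Stop the walk at the first time $\nu$ with $|e_\nu|\ge r$, where $r$ is a small constant. Each of the following events can be given probability at least $5/6$.

- The time $\nu$ is at most $C\log A$. This follows from the law of large numbers.
- All links are long. This holds for small $a$, because a walk with negative drift has a finite maximum.
- We have $\sum_{i<\nu}|e_i|\le1/(8b)$. The walk spends bounded expected time in each unit interval, so this sum has mean at most $Cr$.

On the last event the chain stays within $1/4$ of the center, where both metrics are Euclidean.

Call a chain *simple* if its vertices, including the ends of $e$, are distinct. For lengths $O(\log N)$, distinctness costs a factor $1-o(1)$. Undoing the change of measure, the expected number of simple chains in $G$ that are stopped as above and satisfy the three conditions is at least

$$(1-o(1))\,\mathbb E\Big[\rho^\nu\Big(\frac{\kappa(e)}{\kappa(e_\nu)}\Big)^s;\ \text{the three events hold}\Big]\ge cA^s .$$

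Appendix C shows that, given such a chain, with probability $1-o(1)$ no different sequence of triangles forming a simple long chain from $e$ ends in the same triangle. Each sequence corresponds to at most two chains. This gives the stated number of distinct triangles. ∎

Take $s<\sigma<s'$, both close to $\sigma$. Given a large $m\le N^{\sigma/2-\varepsilon}$, define $A$ by $m=c_1A^s/2$. If $s>\sigma-\varepsilon$, this scale is admissible with $\delta=\varepsilon/2$.

Let $\mathcal E$ be the set of edges of $G$ satisfying the conditions of Lemma 5. Direct integration gives $\mathbb E|\mathcal E|\ge cN^{3/2}/A$. For $e\in\mathcal E$, Lemmas 4(2) and 5 and the Paley–Zygmund inequality give

$$\mathbb P_e(M^A\ge m)\ge u:=cA^{-2(s'-s)} .$$

Let $U_e$ count the edges of $\mathcal E$ in the long cluster of $e$. By Lemma 4(3), $\mathbb P_e(U_e>C/u)\le u/2$.

Let $M^A_e$ be the mass of the long cluster of $e$. The number of triangles in clusters of mass at least $m$ is at least

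$$\sum_{e\in\mathcal E:\ M^A_e\ge m}\frac{M_e^A}{U_e},$$

because this sum counts each long cluster at most once. Taking expectations,

$$F_N(m)\ge c\,A^{-1}m\,u^2\ge c\,m^{\,1-[1+4(s'-s)]/s}.$$

The exponent tends to $-\tau$ as $s,s'\to\sigma$. Bounded values of $m$ follow by monotonicity. This completes part (b).

### 3.4 Formation of the giant cluster

Let $\lambda>\lambda_c$, and take $\lambda',\kappa',\varrho$ from Lemma 2(3). For large $N$, we can couple $G\supset G_0\cup G_1$. Here $G_0$ has edge probabilities $\sqrt{\lambda'/N}\,\kappa'$, and $G_1$ is an independent Erdős–Rényi graph with edge probability $p_1=(\sqrt\lambda-\sqrt{\lambda'})\kappa_0/\sqrt N$. With probability tending to one, $G_0$ has maximum degree at most $\Delta=C\sqrt N$.

Fix $\omega$, and call a cluster of $G_0$ *large* if it has at least $\omega$ edges. By the exploration in Appendix A, an edge lies in a large cluster with probability at least $\varrho-o(1)$. These events are asymptotically independent for two disjoint edges. The expected number of pairs of edges sharing a vertex is only $O(N^2)$. Chebyshev's inequality shows that, with probability tending to one, large clusters contain at least $3c_2N^{3/2}$ edges, where $c_2>0$ does not depend on $\omega$. Condition on such a $G_0$.

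Suppose that no cluster of $G$ contains $c_2N^{3/2}$ of these edges. Then the large clusters can be split into two families whose edge sets $\mathcal A,\mathcal B$ each have size at least $c_2N^{3/2}$, and no cluster of $G$ meets both. There are at most $2^{CN^{3/2}/\omega}$ possible splits.

Fix one split. A *bridge* is a quadruple of distinct vertices $(x,y,u,v)$ with $xy\in\mathcal A$ and $uv\in\mathcal B$. It is *open* if its three pairs $xu,yu,yv$ are edges of $G_1$. An open bridge joins the two families through the triangles $xyu$ and $yuv$. The expected number of open bridges is

$$\beta\ge cN^3p_1^3\ge cN^{3/2}.$$

One, two or three prescribed pairs are used by $O(\Delta^2)$, $O(\Delta)$ or $O(1)$ bridges respectively, since every undetermined vertex is a $G_0$-neighbor of a determined one. The overlap sum in Janson's inequality (Section 6) is therefore at most

$$C\beta\,(\Delta^2p_1^2+\Delta p_1+1)\le C\beta .$$

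So no bridge is open with probability at most $e^{-cN^{3/2}}$, with $c$ independent of $\omega$. For large $\omega$, the union bound over splits tends to zero. Some cluster of $G$ then has $c_2N^{3/2}$ edges, and at least a third as many triangles. This proves (c).

### 3.5 Order of the transition

Work on the cube, with $\lambda$ slightly above $\lambda_c=1/(2H)$. By (3), there is a random variable $\xi$ with $\mathbb Ee^{t\xi}=I(\tfrac12+t)/H$ for $|t|<\frac12$. It has mean zero and a finite variance $v>0$. With $h=\log\kappa$, the whole-space version of $T$ maps $\kappa^{1/2}g(h)$ to $(\lambda/\lambda_c)\kappa^{1/2}\,\mathbb Eg(h+\xi)$.

Put

$$\ell^2=\frac{v}{4(\lambda/\lambda_c-1)},\qquad A=e^{\ell/2},\qquad f=\kappa^{1/2}(\ell^2-h^2)_+ .$$

Let $T_A$ be $T$ restricted to long pairs. For large $\ell$, every long pair has $|h|\le\ell/2$. Uniformly in this range, $\mathbb E((h+\xi)^2-\ell^2)_+\to0$ as $\ell\to\infty$. Hence, on long pairs,

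$$T_Af\le\frac\lambda{\lambda_c}\kappa^{1/2}\Big(\ell^2-h^2-\frac v2\Big)\le f-\frac v4\kappa^{1/2}.$$

Iteration gives $\sum_nT_A^n\kappa^{1/2}\le(4/v)\ell^2\kappa^{1/2}$.

The part of the tree reached through long pairs is therefore finite, so an infinite tree must contain a short pair. From a long pair, the expected number of first short descendants is at most

$$\sum_nT_A^n\,T(\kappa/A)^{1/2}\le C\ell^2(\kappa/A)^{1/2}.$$

Averaging over the root gives $F(\infty)\le C\ell^2e^{-\ell/4}$, with $C$ uniform near $\lambda_c$. Lemma 2(1) and (6) now prove (d). ∎

## 4 Clique-size hierarchy of Griffiths phases

Each marginal exponent $\alpha=d/(k-1)$ carries a power-law phase for its own clique size.

**Theorem 2.** *Let $k\ge3$ and $d\ge1$, on the torus or the cube, and let $F(m)=\lim_NF_N(m)$. There are $a_1,a_2>0$, independent of $\lambda$, such that for every $0<\lambda<\lambda_c$ and all $m\ge1$,*

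$$c\,m^{-a_2/\lambda}\le F(m)\le C\,m^{-\max\{1,\,a_1/\lambda\}} .$$

*For $\lambda>\lambda_c$, we have $\lim_{m\to\infty}F(m)>0$.*

*Proof.* The last statement and the bound $F(m)\le C/m$ follow from Lemma 2.

*Lower bound.* Consider a face with $D\le r\le c/b$. Its completions with $2r\le|z-y_1|\le br$ form a Poisson variable of mean at least $c_3\lambda\log(b/2)$, where $c_3=c_3(d,k)>0$. The faces they create have diameter at most $(b+1)r$.

Choose $b$ so that $c_3\lambda\log(b/2)=3$. Then $\log(b+1)\le C/\lambda$, uniformly for $\lambda<\lambda_c$. Suppose the root has diameter at most $r=c(b+1)^{-n}$. Its first $n$ generations dominate a Galton–Watson process with Poisson offspring of mean $3$. By the second moment method, they contain at least $2^n$ cliques with probability bounded below.

The root is this small with probability at least

$$c\,r^{d(k-1)-\alpha\binom k2}=c\,r^{d(k-2)/2}.$$

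Taking $n=\lceil\log_2m\rceil$ proves the lower bound.

*Upper bound.* It suffices to treat $\theta:=2C_0\lambda\le\alpha/4$, since larger $\lambda$ are covered by $F(m)\le C/m$ once $a_1$ is small. Lemma 1 shows that $T$ contracts both $D^{-\theta}$ and $D^{-\alpha/4}$ by a factor $1/2$.

A root face has density proportional to $T1\le CD^{-\alpha/4}$ with respect to $\mu$, so $D^{-\alpha/4}$ has finite mean there. Summing over generations, the tree contains a face with $D\le r$ with probability at most $Cr^{\alpha/4}$.

Now keep only faces with $D>r$. From any of them, the expected number of descending lines of $n$ completions is at most $C2^{-n}r^{-\theta}$. Attach the lines leading to $p$ marked cliques one at a time, as in Lemma 4(2). The $i$th line starts at one of at most $k(1+n_1+\dots+n_{i-1})$ existing faces and uses new Poisson points. The Mecke formula bounds the $p$th moment of the mass by $C_pr^{-p\theta}$.

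With $r^{-\theta}=\sqrt m$, we obtain

$$F(m)\le Cm^{-\alpha/(16C_0\lambda)}+C_pm^{-p/2}.$$

Taking $p$ large completes the proof. ∎

## 5 Discussion

At the marginal exponent, the Griffiths phase of clique percolation survives the large-system limit and fills the entire interval below $\lambda_c$. For triangles, Theorem 1 gives its exponent and its upper boundary. It also implies that the normalized moment $\sum_jj^{1+p}n_j/\sum_jjn_j$ grows at least as a power of $N$ whenever $p>\tau(\lambda)$. Higher susceptibilities thus diverge well before a giant cluster exists.

The phase is not the window between the two numerical landmarks of [4]. Its power laws are present at arbitrarily small $\lambda$, where the local branching factor $B_k$ is far below one.

Several questions remain open.

- We measure percolation by clique mass. We have not determined the vertex fraction of the largest cluster or the position of the susceptibility peak.
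- We expect $M_{\max}=N^{\sigma/2+o(1)}$ for small $\lambda$, but our bounds do not exclude rare larger clusters.
- On the torus, $\lambda_c$ is given by (2), and we have not decided in which dimensions it equals $1/(2H)$.
- For $k\ge4$, we have neither the exact exponent nor a proof that the supercritical large clusters merge into a giant one.

## 6 Methods

All results are analytic, and no simulations were used. Besides elementary moment and Chernoff bounds and the Mecke formula, we use three standard facts.

- **Schur test.** If a symmetric operator with nonnegative kernel satisfies $Tf\le Cf$ for some $f>0$, then $\|T\|\le C$.
- **Survival criterion.** A finite-type Galton–Watson process with a primitive mean matrix of Perron eigenvalue above one survives from every type with positive probability.
- **Janson's inequality** [14, Theorem 2.14]. Let $X$ count the members of a family of edge sets that are present in a graph with independent edges. Then $\mathbb P(X=0)\le\exp[-(\mathbb EX)^2/(2\bar\Delta)]$. The overlap sum $\bar\Delta$ adds the joint probabilities of all ordered pairs of members that share an edge, including equal pairs.

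## Appendix A. Continuation operator and branching limit

**Proof of Lemma 1.** Where $|z-y_1|>2D$, every distance $|z-y_j|$ is at least $|z-y_1|/2$, and so is $D(Y^{i,z})$. Since $(k-1)\alpha=d$, this region contributes at most

$$C\lambda\int_{2D}^\infty r^{-1-\theta}\,dr\le \frac{C\lambda}\theta D^{-\theta}.$$

Where $|z-y_1|\le2D$, some $y_j$ is at distance at least $D/2$ from $z$, which gives a factor $CD^{-\alpha}$. Also $D(Y^{i,z})\ge\min_l|z-y_l|$. The remaining factors are therefore at most $\sum_l|z-y_l|^{-(d-\alpha+\theta)}$. Their integral over this region is at most $CD^{\alpha-\theta}$, uniformly for $\theta\le\alpha/2$. This proves the first bound.

For the second, use $D\ge|y_1-y_2|$ and integrate $y_{k-1},\dots,y_3$ in turn. Each integration involves at most $k-2$ factors $\kappa$, and $(k-2)\alpha<d$. The last integral converges because $\alpha+\theta<d$. ∎

**Proof of Lemma 2.** (1) By dominated convergence, the position law of a typical clique converges in total variation to that of the root. Explore its cluster face by face, stopping when $m$ cliques have been found. This examines a bounded number of faces.

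Given the distinct positions already found, an unused vertex completes the current face with probability

$$\frac{\lambda+o(1)}N\int\prod_i\kappa(z,y_i)\,dz .$$

It does so and has a further edge to a found vertex with probability $o(1/N)$, again by dominated convergence. Earlier tests therefore have a vanishing effect, and the completions of successive faces converge to independent Poisson processes. Two vertices found at the same step are adjacent with probability $o(1)$. So no additional cliques occur, and the exploration converges to that of the tree.

The same argument applies to the kernel $\kappa'$, to a root face, and to two disjoint roots, whose limiting trees are independent.

(2) A root face has density $T1/\langle T1,1\rangle$ with respect to $\mu$. The mean number of cliques is

$$1+\frac{k}{k-1}\sum_{n\ge1}\frac{\langle T1,T^n1\rangle}{\langle T1,1\rangle},$$

which is finite when $\|T\|<1$.

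(3) If $\|T\|>1$, positivity of the kernel and density of step functions give a dyadic step function $f\ge0$ with $\langle f,Tf\rangle>\langle f,f\rangle$. Let $\kappa'$ be the infimum of $\kappa$ over pairs of cells of a finer dyadic grid. As the grid is refined, $\kappa'$ increases to $\kappa$. By monotone convergence, the strict inequality holds for some such $\kappa'$ and some $\lambda'<\lambda$.

The resulting tree has finitely many types. Its mean matrix is primitive and self-adjoint for the corresponding measure, so its Perron eigenvalue exceeds one. The survival criterion applies. ∎

## Appendix B. Operator estimates for triangles

**Proof of Theorem 1(a).** On the cube, (3) gives $T\kappa^s\le2\lambda I(s)\kappa^s$. This proves Lemma 3 there, and the Schur test gives $\|T\|\le2\lambda H$.

For the reverse inequality, in either domain, let $f=\kappa^{1/2}$ on pairs of length above $r$ inside the central ball of radius $1/4$, and let $f=0$ elsewhere. Then $\|f\|^2\asymp\log(1/r)$.

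For fixed $b$, we have $Tf\ge2\lambda I_b(1/2)f$, except on pairs of length below $br$ and pairs within $b$ times their length of the ball's boundary. These exceptions contribute $O_b(1)$ to $\|f\|^2$. Letting $r\to0$ and then $b\to\infty$ gives $\|T\|\ge2\lambda H$. ∎

**Proof of Lemma 3 on the torus.** On even functions of the difference vector, with $\kappa(x)=|x|^{-d/2}$,

$$Tf(x)=2\lambda\int\kappa(x-z)\kappa(z)f(z)\,dz .$$

Write $T=T_0+T_1$, where $T_0$ keeps only $|x|,|z|\le1/4$. Distances in that region are Euclidean, so $T_0\kappa^s\le\rho\kappa^s$ with $\rho=2\lambda I(s)$.

In the region of $T_1$, at least one of $|z|$ and $|x-z|$ exceeds $1/8$. Since $\kappa^t$ is integrable for $t<2$, we get $T_1\kappa^s\le C$. Thus, for all $0<s<1$,

$$T\kappa^s\le\rho\kappa^s+C\le C'\kappa^s. \tag{7}$$

Now let $\sigma<s<1-\sigma$, so that $\rho<1$, and put $f_n=T^n1$. We have two bounds:

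$$\|f_n\|\le C(\lambda/\lambda_c)^n,\qquad f_n\le C(C')^n\kappa^s .$$

Write $f_n=f_n^{1-t}f_n^t$ and use the second bound on $f_n^t$. Hölder's inequality for the measure $\kappa(z)\,dz$, with exponents $2/(1-t)$ and $p=2/(1+t)$, gives

$$T_1f_n(x)\le C(C')^{tn}\|f_n\|^{1-t}\Big(\int_{\max(|x|,|z|)>1/4}\kappa(x-z)^p\kappa(z)^{1+tsp}\,dz\Big)^{1/p}.$$

For small $t>0$, both exponents in the integral are below $2$, and the two singularities are separated. The integral is therefore bounded uniformly in $x$, and $T_1f_n\le C\gamma_1^n$ for some $\gamma_1<1$.

The identity $T^n=T_0^n+\sum_{j<n}T_0^jT_1T^{n-1-j}$ now gives $T^n1\le C\gamma_2^n\kappa^s$ with $\gamma_2<1$. Finally, iterating the first inequality in (7) gives

$$T^n\kappa^s\le\rho^n\kappa^s+C\sum_{j<n}\rho^{\,n-1-j}\,T^j1\le C\gamma^n\kappa^s$$

for some $\gamma<1$. ∎

## Appendix C. Uniqueness of a long chain

Condition on the positions and presence of a simple long chain $\pi$ from $e$, of length $O(\log N)$. Let $V$ be its vertex set. The other vertices remain independent and uniform. Suppose that $\pi'$ is a simple long chain from $e$ with the same last triangle but a different sequence of triangles.

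*Case 1: $\pi'$ stays inside $V$.* The graph formed by $e$ and the links of $\pi$ contains only the triangles of $\pi$, and their adjacency graph is a path. So $\pi'$ must use an additional long edge inside $V$. Such an edge exists with probability at most $C|V|^2A/\sqrt N=o(1)$.

*Case 2: $\pi'$ leaves $V$.* It must later add a vertex $v\in V$, because its last triangle lies in $V$. Consider its first excursion outside $V$. This is a simple long chain from a long pair in $V$, and all the vertices it adds lie outside $V$. The last of them, $z$, is joined by long edges to the preceding pair $xy$ and also to $v\notin\{x,y\}$. All these edges are distinct and have an end outside $V$, so they are independent of the conditioning.

The triangle inequality gives $\kappa(xz)\kappa(yz)\le C\kappa(xy)[\kappa(xz)+\kappa(yz)]$. Also $\int_{\kappa<A}\kappa^2\,dz\le C\log N$. By Cauchy–Schwarz, the expected number of choices of $z$, given $x,y,v$, is at most

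$$\frac{C\kappa(xy)\log N}{\sqrt N}\le\frac{CA\log N}{\sqrt N}\Big(\frac{\kappa(xy)}A\Big)^{1/2}.$$

Sum over the preceding part of the excursion using Lemma 3 with $s=1/2$. Then sum over the starting pair and over $v$. The probability of Case 2 is at most

$$C|V|^3\frac{A\log N}{\sqrt N}\le CN^{-\delta}(\log N)^4=o(1).$$

Both bounds are uniform in $\pi$, as Lemma 5 requires. ∎
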